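\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Yb}{$^{171}\mathrm{Yb}^{+}$}
\newcommand{\rep}{\nu_{rep}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}

\begin{document}

\title{Qubit control with beat note stabilized mode-locked lasers\\ at arbitrary repetition rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show theoretically how to protect a Raman gate from the beat notes of a mode-locked laser that a feed-forward lock leaves unstabilized. A lossless birefringent etalon of reflectivity $1/3$ cancels the counter-rotating coupling, nulls the four-photon light shift independently of the repetition rate, and halves the error from white noise on the modulator drive. We prove a bound on the gate error that holds for arbitrary pulse arrival times, which no modulator waveform alone can provide. We also prove that longer passive filters remove the remaining error to any order in the pulse area, at an arbitrarily small cost in Rabi frequency.
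\end{abstract}

Quantum information processors need control fields that stay coherent with their qubits. For hyperfine qubits these fields are often derived from a mode-locked laser, whose spectrum spans the qubit splitting and drives stimulated Raman transitions \cite{Hayes}. The repetition rate $\rep$ of such a laser drifts and often cannot be adjusted. Islam \emph{et al.}\ \cite{Islam} showed that one chosen beat note can still be stabilized, by feeding the measured drift forward to an acousto-optic modulator (AOM). Their lock has since been implemented digitally \cite{Mount}, and comb-driven gates have been referenced to a common master clock \cite{Inlek}. In this note, we extend the protection from a single beat note to the evolution of the qubit under the whole comb, using only passive optics outside the laser.

As pointed out in Ref.~\cite{Islam}, the lock does not in general correct the other beat notes. These shift the qubit through four-photon processes \cite{Mizrahi14,Lee16}, and one of them becomes resonant whenever the qubit splitting is an integer or half-integer multiple of $\rep$. The shift can be nulled at a particular offset between the two combs \cite{Mizrahi14}, which constrains $\rep$, or compensated by calibrating tone amplitudes and frame rotations \cite{Yale}. The closest work to ours concerns spin-dependent kicks, where a strong pulse is divided into a burst that suppresses the backward kick \cite{Mizrahi13,Sagaseta}. Numerical optimization of the amplitudes, spacing and beat frequency of such a burst gives a predicted infidelity of $3\times10^{-9}$ for one kick \cite{Liu}. Here we seek a fixed filter that works for all pulse amplitudes, phases and arrival times. It adapts the phasing method of single-sideband radio \cite{Hartley}. Related optical ideas are the use of rotating polarization to orient molecular rotation \cite{Zhdanovich}, and of passive optics to obtain Raman coupling from phase-modulated light \cite{PJLee,Levine}.

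We consider a clock qubit of angular frequency $\omega$ in a $\Lambda$ system whose excited state has been adiabatically eliminated. The laser is split into two arms, with linear polarizations perpendicular to each other and to the quantization axis. Only the interference of the arms then couples the qubit states \cite{Mizrahi13,Mizrahi14}. Pulse $k$ arrives at time $t_k$ with an intensity envelope $I(t-t_k)$ of unit area. After the AOMs, a filter in arm $i$ replaces each pulse by a burst of echoes with field amplitudes $h_j^{(i)}$ and delays $jd$. The filter is passive if $|\sum_j h_j^{(i)}e^{ij\psi}|\le1$ for all $\psi$. With $c_j=h_j^{(1)*}h_j^{(2)}$ and $\hbar=1$, the Hamiltonian is
\begin{equation}
H=\frac{\omega}{2}\sigma_z+\sum_{k,j}\re(z_kc_j)\,I(t-t_k-jd)\,\sigma_x ,
\label{eq:H}
\end{equation}
where the complex pulse area $z_k$ is set by the AOMs. We assume that $I$ vanishes outside an interval shorter than $d$, that successive bursts do not overlap, that the AOM drive is constant during one pulse, and that the atom does not move during one burst. The times $t_k$ are otherwise arbitrary. The unfiltered arrangement of Ref.~\cite{Islam} has the single coefficient $c_0=1$.

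The lock has a simple description in the time domain. Let $\Phi(t)$ be the phase of the pulse train, with $\Phi(t_k)=2\pi k$. Feeding forward the $n^{\rm th}$ harmonic gives the arms a relative phase $n\Phi(t)-\omega t$, so that
\begin{equation}
z_k=u_ke^{-i\omega t_k}.
\end{equation}
Here $u_k$ is the programmed gate waveform, together with any tracking error of the lock. In the frame rotating with the qubit, the Hamiltonian during echo $j$ of pulse $k$ is $\frac12(f\sigma_++f^*\sigma_-)$, with
\begin{equation}
f=(u_ka_j+\chi_ku_k^*b_j)\,I(s)e^{i\omega s},\qquad
a_j=c_je^{ij\omega d},\qquad b_j=c_j^*e^{ij\omega d},
\label{eq:f}
\end{equation}
where $s=t-t_k-jd$ and $\chi_k=e^{2i\omega t_k}$. The lock has removed $t_k$ from the first term. The second term, which we call the image, exchanges the roles of the arms and retains the full timing dependence.

We compare the exact evolution $U$ under $N$ pulses with the ideal gate
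\begin{equation}
V=D(Au_N)\cdots D(Au_1),\qquad
D(\zeta)=\exp\!\left[-\tfrac{i}{2}(\zeta\sigma_++\zeta^*\sigma_-)\right],
\end{equation}
where the constant $A$ is given below. This is a sequence of rotations by angles $\theta_k=|Au_k|$ that does not contain the arrival times. The infidelity for any initial state is at most $\|U-V\|^2$, and $\|U-V\|$ is at most the sum of the errors of the individual pulses.

Beams with a wavevector difference $\Delta k$ also couple to the motion. In both $U$ and $V$, $u_k$ is then multiplied by $e^{i\Delta k\hat X(t_k)}$, where $\hat X$ is the atomic position, and the $t_k$ enter $V$ through the slow trap evolution alone. The positions of all atoms at time $t_k$ commute. A single-pulse bound that is uniform in the phase of $u_k$ therefore holds as an operator bound, and applies to entangling gates at any temperature after summing over the illuminated atoms.

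The action of one pulse is governed by four coefficients. Let $F=\int f\,dt$ and $Q=\int\im(fF^*)\,dt$ be running integrals from the start of a burst, and drop the index $k$. Inserting Eq.~(\ref{eq:f}), their final values are
\begin{equation}
F=Au+B\chi u^*,\qquad Q=K|u|^2+\im(L\chi^*u^2),
\label{eq:FQ}
\end{equation}
with
\begin{align}
A&=P\sum_ja_j,\qquad B=P\sum_jb_j,\label{eq:AB}\\
K&=\kappa\sum_j|c_j|^2+|P|^2\,\im\sum_{j>l}(a_ja_l^*+b_jb_l^*),\label{eq:K}\\
L&=i\kappa\sum_ja_jb_j^*+|P|^2\sum_{j\ne l}\mathrm{sgn}(j-l)\,a_jb_l^*.\label{eq:L}
\end{align}
The pulse shape enters only through
\begin{equation}
P=\int I(s)e^{i\omega s}ds,\qquad
\kappa=\iint I(s)I(s')\sin(\omega|s-s'|)\,ds\,ds' .
\end{equation}
We assume $P\neq0$ and write $\mu=\kappa/|P|^2$. Passive filters have $\sum_j|c_j|\le1$ by the Cauchy--Schwarz inequality, so $|A|\le|P|$.

These coefficients describe the first two terms of the Magnus expansion \cite{Blanes}. At any pulse area, the exact propagator $W$ of the burst obeys
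\begin{equation}
\big\|W-D(F)e^{-iQ\sigma_z/4}\big\|\le\frac{\Lambda^3}{18},\qquad \Lambda=\int|f|\,dt .
\label{eq:rem}
\end{equation}
To prove this, write the Hamiltonian as $\bm f\cdot\bm\sigma/2$ and follow $Y=D(F)e^{-iQ\sigma_z/4}$ through the burst. Let $r=|F|$, let $\bm e_1$ be the axis of $D(F)$, and put $\bm e_2=\hat{\bm z}\times\bm e_1$ and $f_\perp=\bm f\cdot\bm e_2$. Then $\dot Q=-rf_\perp$ and
\[
i\dot YY^\dagger=\frac12\int_0^1D(\lambda F)\,\bm f\cdot\bm\sigma\,D(\lambda F)^\dagger\,d\lambda+\frac{\dot Q}{4}D(F)\sigma_zD(F)^\dagger .
\]
This differs from the Hamiltonian by $\bm v\cdot\bm\sigma/2$ with $\bm v\perp\bm e_1$. Representing $\bm e_2$ by $1$ and $\hat{\bm z}$ by $i$, the vector $\bm v$ is
\[
f_\perp\left[\int_0^1e^{i\lambda r}d\lambda-1-\frac{ir}{2}e^{ir}\right]
=irf_\perp\int_0^1(1-\lambda)(e^{i\lambda r}-e^{ir})\,d\lambda ,
\]
so $|\bm v|\le|f|r^2/3$. Hence $\|W-Y\|\le\frac16\int|f|r^2dt$, and $r(t)\le\int^t|f|$ gives Eq.~(\ref{eq:rem}). Since $\Lambda=2\sum_j|\re(zc_j)|$, the Cauchy--Schwarz inequality also gives
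\begin{equation}
\Lambda^2\le2S(S+S')|u|^2,\qquad S=\sum_j|c_j|,\qquad S'=\Big|\sum_{c_j\neq0}c_j^2/|c_j|\Big| .
\label{eq:Lambda}
\end{equation}

The four-photon shift follows by evaluating $Q$ over a regular train with period $T=1/\rep$ and constant $u$. The total is $\sum_kQ_k+\im\sum_{k>l}F_kF_l^*$. Averaged over the starting time of the train, it equals $NK|u|^2+|Bu|^2\sum_{m=1}^{N-1}(N-m)\sin2m\omega T$. For $\sin\omega T\ne0$ the last sum is $\frac N2\cot\omega T$ plus a term bounded in $N$. The rotation angle about $\hat{\bm z}$ is $Q/2$, so the shift is
\begin{equation}
\delta_4=\frac{|u|^2}{2T}\left(K+\frac{|B|^2}{2}\cot\omega T\right).
\label{eq:shift}
\end{equation}
This is the time domain form of the sums over comb teeth in Refs.~\cite{Mizrahi14,Lee16}.

Without a filter, $B=A=P$ and $K=\kappa$. The shift then vanishes only at isolated repetition rates, and has poles where $2\omega T$ is a multiple of $2\pi$. Better electronics cannot repair these resonances. If every $\omega t_k$ is a multiple of $\pi$, then $F_k=\pm2P\,\re z_k$, and all the rotations $D(F_k)$ share one axis for any AOM waveform. By Eq.~(\ref{eq:rem}), a state along this axis is unchanged apart from a phase and a correction of order $\sum_k|z_k|^2$. For weak pulses of bounded total area, a $\pi$ rotation about the perpendicular equatorial axis therefore has an infidelity approaching one.

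Instead, we cancel the image optically. Both arms are reflected, with orthogonal polarizations, from a Gires--Tournois etalon \cite{GT}, which has a front mirror of reflectivity $R$ and a perfect back mirror. Let its round trip time be $d$, and let a waveplate inside give the arms round trip phases $\varphi_1$ and $\varphi_2=\varphi_1+\beta$. The echoes are $h_0^{(i)}=-\sqrt R$ and $h_j^{(i)}=(1-R)R^{(j-1)/2}e^{ij\varphi_i}$ for $j\ge1$, and no light is lost. Thus $c_j=w_je^{ij\beta}$, with $w_0=R$ and $w_j=(1-R)^2R^{j-1}$. The optical phases enter only through the retardance $\beta$, so the mirror spacing need not be interferometrically stable. Summing the series in Eq.~(\ref{eq:AB}),
\begin{equation}
A=PG(x),\qquad B=PG(y),\qquad G(x)=\frac{R+(1-2R)e^{ix}}{1-Re^{ix}},
\label{eq:G}
\end{equation}
where $x=\omega d+\beta$ and $y=\omega d-\beta$ are defined modulo $2\pi$. For $0<R<1$, the image vanishes if and only if
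\begin{equation}
R=1/3,\qquad y=\pi .
\label{eq:design}
\end{equation}
The choice $x=0$ then keeps the full Rabi frequency, $A=P$. It corresponds to a quarter wave of retardance and a delay equal to an odd number of quarter periods of the qubit.

In practice the pulses have a finite duration, and a light shift proportional to $\kappa$ remains. We remove it with the free parameter $x$. Under Eq.~(\ref{eq:design}), $w_0=\frac13$, $w_j=\frac43\,3^{-j}$ for $j\ge1$, and
\begin{equation}
G(x)=\frac{1}{1-2i\tau},\qquad\tau=\tan\frac x2 .
\end{equation}
The weights satisfy $\sum_jw_j^2=\frac13$ and $\sum_lw_lw_{l+m}=w_m/2$ for $m\ge1$. Equation~(\ref{eq:K}) becomes
\begin{equation}
K=\frac\kappa3+\frac{|P|^2}{2}\,\im[G(x)+G(y)]=|P|^2\left(\frac\mu3+\frac{\tau}{1+4\tau^2}\right).
\end{equation}
Whenever $|\mu|\le3/4$, this has a zero with $|\tau|\le1/2$, at which
\begin{equation}
\frac{|A|^2}{|P|^2}=\frac12\left(1+\sqrt{1-16\mu^2/9}\right).
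\label{eq:eff}
\end{equation}
Both terms in Eq.~(\ref{eq:shift}) now vanish separately. The setting depends on the qubit splitting and the pulse shape, but not on the repetition rate, the intensity or the gate waveform.

To bound the remaining error we need $L$. The partial sums of the image amplitudes are $\sum_{l\le j}b_l=\frac13(-\frac13)^j$. Therefore $\sum_l\mathrm{sgn}(j-l)b_l$ equals $\frac13$ for $j=0$ and $-\frac23(-\frac13)^j$ for $j\geq1$, and Eq.~(\ref{eq:L}) sums to
\begin{equation}
L=\frac{|P|^2(1+e^{ix})+\frac{i\kappa}{3}(3-5e^{ix})}{9+e^{ix}}=|A|^2\,\frac{1+i\tau}{5-4i\tau}.
\end{equation}
The second form uses $K=0$, or $\kappa/3=-|A|^2\tau$. For $|\tau|\le1/2$ we obtain $|L|\le\sqrt{5/116}\,|A|^2<\frac4{19}|A|^2$. Also $S=1$ and $S'=|G(x-\pi)|\le1/\sqrt{17}$, so Eq.~(\ref{eq:Lambda}) gives $\Lambda^3/18\le\frac29|u|^3$. Adding the errors of the pulses,
\begin{equation}
\|U-V\|\le\sum_{k=1}^N\left(\frac{\theta_k^2}{19}+\frac29|u_k|^3\right)
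\label{eq:main}
\end{equation}
\emph{for every waveform and every sequence of arrival times}. For a rotation of fixed angle divided among $N$ equal pulses, the worst case infidelity falls as $N^{-2}$, whereas without the filter it tends to one.

The quadratic term accumulates only near resonances. For copropagating beams, put $\alpha_k=\frac14\sum_{l\le k}Q_l$. Commuting the $z$ rotations of Eq.~(\ref{eq:rem}) to the end of the sequence replaces $Au_k$ by $Au_ke^{2i\alpha_k}$ and leaves a factor $e^{-i\alpha_N\sigma_z}$. The quadratic sum in Eq.~(\ref{eq:main}) may therefore be replaced by $(1+\sum_k\theta_k)\max_k|\alpha_k|$. For a regular train with constant $u$, a geometric sum bounds this by
\begin{equation}
\frac{(1+N\theta)\,\theta^2}{19\,|\sin\omega T|}.
\label{eq:regular}
\end{equation}

It is also possible to cancel the quadratic term for all timings, using three echoes and accepting some loss. Write $\phi=\omega d$ and take
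\begin{equation}
c_{\pm1}=ge^{\pm i\beta},\qquad c_0=gw,\qquad w=-2\cos y,\qquad g=\frac1{4+w},
\end{equation}
where we arrange $w\ge0$ by adding $\pi$ to $\beta$ if necessary. These coefficients arise from $h^{(1)}=\sqrt g\,(-1,\sqrt w,1)$ and $h^{(2)}_j=h^{(1)}_je^{ij\beta}$. Both filters are passive, since their power transmission has the form $g(w+4\sin^2\psi)$. Equations~(\ref{eq:AB})--(\ref{eq:L}) give $B=0$, $A=-4gP\sin\phi\sin\beta$, and
\begin{align}
K&=2g^2|P|^2\big[\mu(1+2\cos^2y)-4\cos y\sin\phi\cos\beta+\sin2\phi\cos2\beta\big],\\
L&=2ig^2|P|^2\big[\mu(\cos2\beta+2\cos^2y)-4\cos y\sin\phi\cos\beta+\sin2\phi\big].
\end{align}
If $\sin2\phi=\mu$, both brackets reduce to
\begin{equation}
4\sin\phi\,\big[\cos\phi\,(\cos^2\beta+\cos^2y)-\cos\beta\cos y\big].
\label{eq:bracket}
\end{equation}
For $|\mu|\le\sqrt3/2$ we can choose such a $\phi$ with $|\cos\phi|\le1/2$, and then solve
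\begin{equation}
\cos\phi=\frac{q}{1+q^2},\qquad\cot\beta=q(1+q^2)\sin\phi
\end{equation}
with $|q|\le1$. These relations imply $\cos\beta=q\cos y$, so expression (\ref{eq:bracket}) vanishes. Thus $B=K=L=0$ and
\begin{equation}
\|U-V\|\le\sum_k\Lambda_k^3/18 .
\label{eq:triplet}
\end{equation}
The worst case infidelity now falls as $N^{-4}$.

Neither the order nor the loss of this design is a fundamental limit. \emph{For any pulse shape with $P\ne0$, any integer $p\geq1$ and any $0<\eta<1$, there are passive filters with finitely many echoes such that $A=(1-\eta)P$ and}
\begin{equation}
\|U-V\|\le\eta\sum_k|u_k|^{p+1}
\label{eq:all}
\end{equation}
\emph{for all pulse areas and all arrival times at which the bursts do not overlap.}

It suffices to prove this for one pulse with $t_k=0$ and all complex $u$. A pulse at any other time is obtained by substituting $ue^{-i\omega t_k}$ for $u$ and conjugating with $e^{i\omega t_k\sigma_z/2}$, and these two operations together leave $D(Au)$ unchanged. We take $d$ to be an odd number of quarter periods, so that delaying a burst by a multiple of $4d$ does not change its propagator. We write $u=\lambda\hat u$ with $|\hat u|=1$. The propagator extends to an entire function of the factor $\lambda$ multiplying the Hamiltonian, and we study it on the disc $|\lambda|\le\rho=(2/\eta)^{1/(p+1)}$. We first construct an efficient filter that is nearly ideal, and then correct it with weak echoes.

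For the first step, truncate the etalon response with $R=1/3$, $x=0$ and $y=\pi$ after echo $J$, and divide the fields by $1+\sum_{j>J}|h_j|$ to keep it passive. As $J\to\infty$, its coefficients $A$ and $B$ tend to $P$ and $0$. Cascade it with $m$ copies of the same truncated filter without birefringence. Each copy has an echo spacing that is a multiple of $4d$ and exceeds the length of the burst built so far. The cascade is passive, and repeats the first burst with weights $v_i\le(4/9)^m$. Their sum is at most one, and tends to one as $J\to\infty$ at fixed $m$.

By the Dyson series, the propagator of repetition $i$ differs on the disc from the exponential of its first order term by at most $v_i^2\rho^2e^{v_i\rho}$, and both have norm at most $e^{v_i\rho}$. These exponentials commute. The whole propagator is thus within $\rho^2e^\rho(4/9)^m$ of the exponential of its own first order term. We take $m$ large, then $J$ large, and attenuate each field by $\sqrt{1-\eta}$. This gives a sequence of filters with field transmission at most $\sqrt{1-\eta}$, whose propagators $W_n$ converge to $D(Au)$ uniformly in $\hat u$ and on the disc, with $A=(1-\eta)P$. By Cauchy's formula their Taylor coefficients also converge.

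For the second step we use group commutators, an idea from the construction of composite pulses of arbitrary order \cite{Brown}. Let $\mathfrak g_m$ consist of $-i$ times the homogeneous polynomials of degree $m$ in $\re\,u$ and $\im\,u$, with coefficients in the real span of $\sigma_x,\sigma_y$ for odd $m$ and of $\sigma_z$ for even $m$. The Pauli commutation relations show that $[\mathfrak g_m,\mathfrak g_l]\subset\mathfrak g_{m+l}$, and that commutators of $\mathfrak g_1$ with $\mathfrak g_{m-1}$ span $\mathfrak g_m$. The expressions $\exp(M_1+\dots+M_p)$ with $M_m\in\mathfrak g_m$, truncated at degree $p$, form a finite dimensional group $\mathcal G_p$ in which $\exp\mathfrak g_p$ is central. By the Magnus expansion, every finite list of coefficients $c_j$, passive or not, realizes an element of $\mathcal G_p$.

We assign such a list the cost $\ell=\sum_j|c_j|^{1/2}$. Concatenating lists multiplies the group elements and adds the costs. Scaling all $c_j$ by $\epsilon>0$ multiplies $M_m$ by $\epsilon^m$ and the cost by $\sqrt\epsilon$. We claim that every bounded subset of $\mathcal G_p$ can be realized at bounded cost, and argue by induction from the trivial case $p=0$.

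The set $\mathcal C$ of those $M\in\mathfrak g_p$ for which $e^M$ is realized in $\mathcal G_p$ is a convex cone. For $p=1$, single echoes at $j=0,1$ give $-i\,\re(c_ju)(Pe^{ij\omega d}\sigma_++\mathrm{h.c.})$. These span $\mathfrak g_1$ and occur with both signs, so $\mathcal C=\mathfrak g_1$. For $p\ge2$, take $M\in\mathfrak g_1$ and $M'\in\mathfrak g_{p-1}$. By the induction hypothesis, $e^{\pm M}$ and $e^{\pm M'}$ are realized up to central factors. Repeating each of these four lists $n$ times realizes
\[
e^{nM}e^{nM'}e^{-nM}e^{-nM'}e^{nZ}=\exp\big(n^2[M,M']+nZ\big)
\]
for a fixed $Z\in\mathfrak g_p$. Hence $[M,M']+Z/n\in\mathcal C$ for every $n$, and $\mathcal C$ is dense in $\mathfrak g_p$. A dense convex subset of a finite dimensional space is the whole space, so again $\mathcal C=\mathfrak g_p$.

By scaling the lists for a basis of $\mathfrak g_p$ and for its negatives, we realize any bounded subset of $\exp\mathfrak g_p$ at bounded cost. Now take a bounded subset of $\mathcal G_p$ and realize its elements through degree $p-1$ at bounded cost. Since $\sum_j|c_j|\le\ell^2$, the Dyson series shows that the discrepancies in degree $p$ are bounded. They too can be removed at bounded cost, which proves the claim.

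The required corrections $D(Au)W_n^{-1}$ tend to the identity in $\mathcal G_p$. They are therefore obtained from a bounded sequence by scalings $\epsilon_n\to0$, and can be realized at costs $\ell_n\to0$. We append these echoes to the burst, with field amplitudes of modulus $|c_j|^{1/2}$ in both arms. The field transmission is then at most $\sqrt{1-\eta}+\ell_n$, so the filters are passive for large $n$. A finite echo response with transmission at most one can be built from couplers, phase shifters and delays \cite{Jinguji}.

On the disc, the propagator of the appended echoes is within $e^{\rho\ell_n^2}-1$ of the identity. For large $n$ the corrected propagator thus satisfies $\|W-D(Au)\|\le2$ there, and the difference has a zero of order at least $p+1$ at $\lambda=0$. The Schwarz lemma bounds it by $2(|u|/\rho)^{p+1}=\eta|u|^{p+1}$. For $|u|>\rho$ the same bound holds because both operators are unitary. This completes the proof of Eq.~(\ref{eq:all}). The argument does not bound the length of the burst, which must fit between laser pulses, so the two explicit designs are the ones suited to present lasers.

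Cancelling the image also reduces the broadband noise error identified in Ref.~\cite{Islam}. We model white noise on the AOM drive by adding independent, circularly symmetric terms $\xi_k$ to the $u_k$. To leading order in the noise and the pulse area, each pulse acquires an unwanted rotation $A\xi_k+B\chi_k\xi_k^*$, whose mean square angle is $(|A|^2+|B|^2)\langle|\xi_k|^2\rangle$. These mean squares add in the average gate infidelity. At equal Rabi frequency and fractional noise the error is proportional to $1+|B/A|^2$, so each of our filters lowers it by a factor of two, the most that any filter of this kind can achieve.

As an example, we take the \Yb\ qubit at $12.642819$~GHz and Gaussian pulses of $10$~ps full width at half maximum. For a Gaussian of rms width $\sigma$, $P=e^{-\omega^2\sigma^2/2}$ and $\mu=\mathrm{erfi}(\omega\sigma)$, which here are $0.945$ and $0.396$. The etalon condition $|\mu|\le3/4$ holds for widths up to $17$~ps. The null lies at $x=-0.283$, and is obtained with $\beta=-1.712$~rad and $d=97.1$~ps, an optical mirror spacing of $14.6$~mm. Near $\rep=80$~MHz, the neglected echoes that reach the next pulse carry less than $3^{-120}$ of the energy. A $\pi$ rotation at the $600$~kHz Rabi frequency considered in Ref.~\cite{Islam} takes $N=67$ pulses. Table~\ref{tab} compares the three arrangements. For a regular train at $80.6$~MHz, expression (\ref{eq:regular}) improves the etalon infidelity bound to $8\times10^{-6}$.

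\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
 & Lock alone & Etalon & Three echoes\\
\hline
Relative coupling $|A/P|$ & $1$ & $0.96$ & $0.64$\\
$\delta_4/2\pi$ at $\rep=80.6$ MHz & $-0.2$ kHz & $0$ & $0$\\
$\delta_4/2\pi$ at $\rep=80.5$ MHz & $26$ kHz & $0$ & $0$\\
Relative white noise error & $1$ & $1/2$ & $1/2$\\
Infidelity for the worst timing & $>0.99$ & $<10^{-4}$ & $<3\times10^{-6}$\\
\hline
\end{tabular}
\caption{Calculated performance for a $\pi$ rotation of a \Yb\ qubit at a Rabi frequency of $600$~kHz, from Eqs.~(\ref{eq:rem})--(\ref{eq:shift}), (\ref{eq:eff}), (\ref{eq:main}) and (\ref{eq:triplet}). For this pulse width, the repetition rate of about $80.6$~MHz used in Ref.~\cite{Islam} happens to lie near a zero of the unfiltered shift.}
\label{tab}
\end{table}

These figures are consequences of Eq.~(\ref{eq:H}) with ideal optics and have not been tested experimentally. Expanding Eq.~(\ref{eq:G}) about the design point gives $|B/P|\approx\frac14(81\,\delta R^2+\delta y^2)^{1/2}$, so errors $\delta R=0.002$ and $\delta y=0.02$~rad still suppress the image by $43$~dB. An AOM phase advance within a pulse changes the factor $P$ in $B$ but leaves its zero in place. The filters do not correct tracking errors of the lock, the two-photon differential light shift, or couplings from impure polarization in a single arm. Subject to these limits, the repetition rate of the laser no longer has to be selected to suit the qubit.

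\end{document}
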